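\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathsf{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\chiFB}{\chi_{\mathrm{FB}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Slowly Fading MIMO Channel, With and Without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiple-antenna channel with Gauss--Markov Rayleigh fading is considered when neither terminal knows the fading. Its feedback capacity is found up to a term that vanishes as the fading slows down and the SNR grows, at any relative speed. The formula involves the norm of one integral operator. It also gives the capacity without feedback when there are at least as many receive as transmit antennas. The constant term of the fading number follows. In the slow-fading limit, feedback increases the fading number if, and only if, the transmitter has more antennas than the receiver.
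\end{abstract}

\section{Introduction}

The gains promised by multiple antennas rest on the receiver's knowing the channel. A channel that drifts must be tracked, and the tracking error is multiplied by the transmitted signal. The receiver therefore faces a noise whose variance grows with the present input and depends on the earlier ones. More power does not overcome this noise.

The standard model for such drift is Gauss--Markov fading with a small innovation variance $\eps$. Etkin and Tse \cite{ET} identified three regimes for it. With $n$ the smaller of the two antenna numbers, capacity first grows like $n\log\mathrm{SNR}$, then levels off near $n\log(1/\eps)$, and finally grows double-logarithmically. Their bounds give the leading behavior but not the constant term. For block fading, by contrast, high-SNR expansions that include the constant term are available \cite{ZT,YDR}. Here we derive such an expansion for Gauss--Markov fading. A single formula covers the three regimes and the transitions between them.

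\subsection{Channel Model}

We call a random vector or matrix \emph{standard} if its entries are independent and identically distributed (IID) circularly-symmetric complex Gaussians of unit variance. We write $\|\cdot\|$ for the Euclidean (Frobenius) norm, $\dagger$ for the conjugate transpose, and $\preceq$ for the positive semidefinite order. Logarithms are natural.

There are $t$ transmit and $r$ receive antennas, and $n\triangleq\min\{t,r\}$. The input $X_k\in\CC^t$ produces the output
\begin{equation}
Y_k=H_kX_k+Z_k,\qquad H_k=aH_{k-1}+\sqrt{\eps}\,W_k,\qquad a\triangleq\sqrt{1-\eps},
\end{equation}
where $0<\eps<1$. The $Z_k\in\CC^r$ and $W_k\in\CC^{r\times t}$ are standard, mutually independent, and independent of the equiprobable message $M$. The fading $\{H_k\}$ is stationary, and neither terminal observes it. Without feedback, $X_k$ is determined by $M$. With feedback it may also depend on $Y_1,\ldots,Y_{k-1}$. A code of length $N$ must satisfy
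\begin{equation}\label{eq:power}
\frac1N\sum_{k=1}^N\E\|X_k\|^2\le\rho,
\end{equation}
so $\rho$ is the SNR.

\subsection{Capacity}

Let $C(\rho,\eps)$ and $\CFB(\rho,\eps)$ be the suprema of the rates at which the average error probability can be driven to zero, without and with feedback. Lapidoth and Moser \cite{LM03} showed that the \emph{fading number}
\begin{equation}
\chi(\eps)\triangleq\varlimsup_{\rho\to\infty}\{C(\rho,\eps)-\log\log\rho\}
\end{equation}
is finite. We define $\chiFB(\eps)$ in the same way from $\CFB$.

The value of $\chi$ is known when $t=1$ \cite{LM03,LM06} and when $r=1$ \cite{KL05,M06}. For $n\ge2$, Moser \cite{M09} expressed it as a supremum over stationary processes of input directions; to our knowledge this supremum has not been evaluated for the present channel. Koch and Lapidoth \cite{KL05} showed that the fading number of slowly varying Gaussian fading is proportional to $n$ when $r\le t$, and conjectured the same for $r>t$.

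With one transmit antenna, feedback leaves the fading number unchanged \cite{M14}. With several, the gain from feedback is bounded in the SNR \cite{L05}. We know of no earlier result that determines this gain or shows it to be positive.

\subsection{The Main Result}

For $B\in\CC^{n\times n}$ and $\lambda>0$ let
\begin{equation}
g(B)\triangleq\pi^{-n^2}e^{-\|B\|^2},\qquad
\phi_\lambda(B)\triangleq\frac{1}{\det(\lambda I+B^\dagger B)}.
\end{equation}
Let $T_\lambda$ be the bounded self-adjoint operator on $L^2(\CC^{n\times n})$ with kernel
\[
\sqrt{\phi_\lambda(B)}\;g(B-B')\sqrt{\phi_\lambda(B')},
\]
and let $\kappa(\lambda)$ be its norm. Put
\begin{equation}\label{eq:Phi}
\Phi(s)\triangleq\inf_{\lambda>0}\{\lambda s+\log\kappa(\lambda)\}-n,\qquad s>0.
\end{equation}
This function depends on the antenna numbers only through $n$. With $\sigma_1\ge\cdots\ge\sigma_n$ the singular values of a standard $r\times t$ matrix and $\psi$ the digamma function, put
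\begin{equation}
w_{t,r}\triangleq\sum_{i=1}^n\E\log\sigma_i^2=\sum_{i=0}^{n-1}\psi(\max\{t,r\}-i).
\end{equation}
Finally, define
\begin{equation}
C^*(\rho,\eps)\triangleq n\log\frac1\eps+w_{t,r}+\Phi(\rho\eps).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\eps\to0$ and $\rho\to\infty$ in any manner. Then:
\begin{enumerate}
\item[i)] For all $t$ and $r$, $\CFB=C^*+o(1)$.
\item[ii)] If $t\le r$, then $C=C^*+o(1)$.
\item[iii)] If $t>r$, then
\[
C^*-(w_{t,r}-w_{r,r})-o(1)\le C\le C^*-r\log\frac tr+o(1).
\]
\end{enumerate}
For every $s_0>0$, the $o(1)$ terms are $O(\eps^{1/12})$ uniformly in $\rho\ge s_0/\eps$.
\end{theorem}

The three regimes can be read off from $\Phi$. We shall see that $\Phi(s)=n\log(s/n)+o(1)$ for small $s$, and that $\Phi(s)-\log\log s$ converges for large $s$. To describe the limit, let $\omega_1,\omega_2,\ldots$ be IID and uniform on the unit sphere of $\CC^n$, and let
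\begin{equation}
z_L\triangleq\E\Big[\Big(\det\big(\min\{j,k\}\,\omega_k^\dagger\omega_j\big)_{j,k=1}^L\Big)^{-n}\Big].
\end{equation}

\begin{corollary}\label{cor:fn}
The limit $\mu_n\triangleq\lim_{L\to\infty}z_L^{1/L}$ exists and lies in $(0,1]$. As $\eps\to0$,
\begin{equation}\label{eq:fn}
\chiFB(\eps)=n\log\frac1\eps+w_{t,r}-n+\log\frac{\mu_n}{(n-1)!}+O(\eps^{1/12}).
\end{equation}
If $t\le r$, the same expansion holds for $\chi(\eps)$. If $t>r$, then
\[
\chiFB(\eps)-\chi(\eps)\ge r\log\frac tr-O(\eps^{1/12}).
\]
\end{corollary}

\begin{remark}
The function $\kappa$ can be approximated by finite-dimensional integrals, with an explicit relative error that does not depend on $\lambda$; see Lemma~\ref{lem:kappa}.
\end{remark}

Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:beyond} derives the corollary and evaluates it in two cases.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

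After two lemmas, we prove the upper and the lower bounds for $\rho\eps$ bounded away from zero. The last subsection removes this restriction.

\subsection{Two Lemmas}

For a sequence $\xi=(\xi_1,\ldots,\xi_L)$ of vectors of equal dimension, define the $L\times L$ matrices
\begin{equation}
A(\xi)\triangleq I+\big(\min\{j,k\}\,\xi_k^\dagger\xi_j\big)_{j,k},\qquad
D(\xi)\triangleq\operatorname{diag}(1+\|\xi_k\|^2).
\end{equation}
For $c\in\CC^L$,
\begin{equation}\label{eq:form}
c^\dagger A(\xi)c=\|c\|^2+\sum_{m=1}^L\Big\|\sum_{k=m}^L\bar c_k\xi_k\Big\|^2 .
\end{equation}
The first lemma says that $A(\xi)$ is stable under small \emph{relative} errors, however large the inputs are. This is what makes our bounds uniform in the SNR.

\begin{lemma}\label{lem:stab}
We have $D(\xi)\preceq4A(\xi)$. Moreover, suppose that vectors $\zeta_k$ and $\zeta_{mk}$ satisfy
\[
\|\zeta_{mk}-\zeta_k\|\le\eta(1+\|\xi_k\|^2)^{1/2},\qquad 1\le m\le k\le L.
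\]
Let $A'$ be the matrix of the form \eqref{eq:form} with $\zeta_{mk}$ in place of $\xi_k$. Then, for all $c$,
\begin{equation}\label{eq:stab}
\Big|\sqrt{c^\dagger A'c}-\sqrt{c^\dagger A(\zeta)c}\Big|\le2L\eta\sqrt{c^\dagger A(\xi)c}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $S_m=\sum_{k\ge m}\bar c_k\xi_k$ and $S_{L+1}=0$. Since $\bar c_k\xi_k=S_k-S_{k+1}$, we have $\sum_k|c_k|^2\|\xi_k\|^2\le4\sum_m\|S_m\|^2$. This is the first claim. By the triangle and Cauchy--Schwarz inequalities, the square of the left-hand side of \eqref{eq:stab} is at most
\[
\sum_m\Big\|\sum_{k\ge m}\bar c_k(\zeta_{mk}-\zeta_k)\Big\|^2\le L^2\eta^2\,c^\dagger D(\xi)c .
\]
The first claim now gives \eqref{eq:stab}.
\end{IEEEproof}

Let $A_\eps(\xi)$ be the matrix $A'$ that results from $\zeta_{mk}=a^{k-m}\xi_k$. Since $1-a^{k-m}\le L\eps$, for $2L^2\eps<1$ the lemma gives
\begin{equation}\label{eq:Aeps}
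(1-2L^2\eps)^2A(\xi)\preceq A_\eps(\xi)\preceq(1+2L^2\eps)^2A(\xi).
\end{equation}
This matrix arises as follows. For fixed inputs $X_k=\xi_k/\sqrt\eps$,
\begin{equation}\label{eq:Ytilde}
\tilde Y_k\triangleq Y_k-a^kH_0X_k=\sum_{m=1}^ka^{k-m}W_m\xi_k+Z_k,\qquad 1\le k\le L.
\end{equation}
The $r$ coordinate sequences of $\tilde Y_1,\ldots,\tilde Y_L$ are thus independent centered Gaussian vectors of covariance $A_\eps(\xi)$. Keeping only the term $m=1$ of the quadratic form gives
\begin{equation}\label{eq:first}
\Big\|\sum_{k=1}^L\bar c_ka^k\xi_k\Big\|^2\le c^\dagger A_\eps(\xi)c .
\end{equation}

Next, define a probability density on $(\CC^n)^L$ by
\begin{equation}\label{eq:gibbs}
q_\lambda(\xi)\triangleq\frac{e^{-\lambda\sum_k\|\xi_k\|^2}}{\pi^{nL}\,\Xi_L(\lambda)\,(\det A(\xi))^{n}},
\end{equation}
where $\Xi_L(\lambda)$ is the normalizing constant. In particular,
\begin{equation}\label{eq:Xi1}
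\Xi_1(\lambda)=\frac{1}{(n-1)!}\int_0^\infty\frac{x^{n-1}e^{-\lambda x}}{(1+x)^n}\,dx\sim\frac{\log(1/\lambda)}{(n-1)!},\qquad\lambda\downarrow0 .
\end{equation}

\begin{lemma}\label{lem:kappa}
Let $K=2^n3^{n^2}$. For all $\lambda>0$ and $L\ge1$,
\begin{equation}\label{eq:sandwich}
\kappa(\lambda)^L\le\Xi_L(\lambda)\le K(1+L)^{n^2}\kappa(\lambda)^L .
\end{equation}
Furthermore, $\kappa(\lambda)$ is nonincreasing, and $\lambda^n\kappa(\lambda)$ is nondecreasing with limit $1$ as $\lambda\to\infty$.
\end{lemma}
\begin{IEEEproof}
We drop the index $\lambda$. Let $B_0,B_1,\ldots$ be a random walk on $\CC^{n\times n}$ with standard steps, and let $\E_B$ denote expectation when $B_0=B$. The Gaussian integral gives
\[
\E_B\exp\Big(-\sum_{k=1}^L\|B_k\xi_k\|^2\Big)\le(\det A(\xi))^{-n},
\]
with equality for $B=0$. Also, $\phi(B)=\pi^{-n}\int_{\CC^n}e^{-\lambda\|x\|^2-\|Bx\|^2}dx$. Hence
\[
\E_B\prod_{k=1}^L\phi(B_k)\le\Xi_L,
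\]
again with equality for $B=0$. The inequality says that $T^L\sqrt\phi\le\Xi_L\sqrt\phi$ pointwise. The kernel of $T^L$ is symmetric and nonnegative, so Schur's test gives $\kappa^L=\|T^L\|\le\Xi_L$.

For the other direction take $f=g\sqrt\phi$. Then $\|f\|_2^2\le\pi^{-n^2}\Xi_1$, and
\[
\langle f,T^{L-1}f\rangle=\E_0\Big[g(B_L)\prod_{k=1}^L\phi(B_k)\Big].
\]
Fix $\xi$, and reweight the law of the walk started at $0$ by $\exp(-\sum_k\|B_k\xi_k\|^2)$. The normalized law is centered Gaussian, and under it $B_L$ has covariance at most $LI_{n^2}$. The mean of $g(B_L)$ under this law is therefore at least $\pi^{-n^2}(1+L)^{-n^2}$. Integrating over $\xi$ yields
\[
\pi^{-n^2}(1+L)^{-n^2}\Xi_L\le\langle f,T^{L-1}f\rangle\le\kappa^{L-1}\pi^{-n^2}\Xi_1 .
\]
For $L=2$, Hadamard's inequality gives $\det A\le2\det D$, so $\Xi_2\ge2^{-n}\Xi_1^2$. The last display with $L=2$ then shows that $\Xi_1\le K\kappa$. Inserting this into the same display proves \eqref{eq:sandwich}.

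Finally, $\phi_\lambda$ decreases in $\lambda$, while $\lambda^n\phi_\lambda$ increases to $1$. The norm of a nonnegative kernel is monotone in the kernel, and convolution with $g$ has norm $1$. The remaining claims follow by monotone convergence.
\end{IEEEproof}

We record two consequences. By \eqref{eq:Xi1} and \eqref{eq:sandwich}, on every interval $(0,\lambda_0]$ the function $\kappa(\lambda)$ is within constant factors of $1+\log^+(1/\lambda)$. Also, $\lambda s-n\log\lambda$ increases for $\lambda\ge n/s$, so the infimum in \eqref{eq:Phi} may be restricted to $\lambda\le n/s$.

\subsection{Upper Bounds}

In this subsection and the next, $s\triangleq\rho\eps\ge s_0$, $\eps$ is small, and
\[
L\triangleq\lceil\eps^{-1/6}\rceil.
\]
The constants in $O(\cdot)$ depend only on $t$, $r$, and $s_0$.

We treat two cases together. For codes with feedback we set $\beta=1$. For codes without feedback and $t>r$ we set $\beta=\sqrt{t/r}$. We shall show that every achievable rate is at most
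\begin{equation}\label{eq:goal}
C^*-n\log\beta^2+O(\eps^{1/12}).
\end{equation}

The argument uses the duality bound of \cite{LM03}, in which an auxiliary output density replaces the true one. As in the block-fading analyses \cite{ZT,YDR}, we split the output into a signal subspace and its complement. We also use two devices found in \cite{KLS}: observed outputs set the scale of the auxiliary density, and heavy tails keep the bound uniform in the SNR in the presence of feedback.

\emph{Reduction to one block.} Pad the code with zeros and divide it into blocks of length $L$. Label the times in a given block $1,\ldots,L$, and write $\mathbf Y=(Y_1,\ldots,Y_L)$. Just before the block, reveal to the receiver the standard matrix
\[
G\triangleq\frac{H_0+\sqrt\eps\,\Omega}{\sqrt{1+\eps}},
\]
where $\Omega$ is standard and drawn afresh for each block. Given all that the receiver has seen so far, $G$ conveys at most $I(H_0;G)=rt\log(1+1/\eps)$ nats about $M$.

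Let $\cF$ be generated by $M$, by the fading and noise up to time $0$, and by the present and earlier matrices $\Omega$. For any conditional density $Q$, the block's contribution to the chain rule for the mutual information between $M$ and the receiver's observations is at most
\begin{equation}\label{eq:block}
rt\log(1+1/\eps)+\E[-\log Q(\mathbf Y|G)]-h(\mathbf Y|\cF).
\end{equation}
Write $\xi_k=\sqrt\eps X_k$ and $\bar s=L^{-1}\sum_k\E\|\xi_k\|^2$. By \eqref{eq:power}, the average of $\bar s$ over the blocks is at most $s$.

\emph{The conditional entropy.} Given $\cF$, the density of $\mathbf Y$ at $y$ is
\[
\E\Big[\prod_k\pi^{-r}e^{-\|y_k-H_kx_k\|^2}\,\Big|\,\cF\Big],
\]
where $x_k$ is the input that the encoder produces from $y_1,\ldots,y_{k-1}$. This is the value at $y$ of the Gaussian density that belongs to the fixed inputs $x_1,\ldots,x_L$.

Let $A_\eps(\xi)=\Gamma\Gamma^\dagger$ be the Cholesky factorization. The $k$th row of $\Gamma$ depends only on $\xi_1,\ldots,\xi_k$. A triangular change of variables therefore shows that, even with feedback, applying $\Gamma^{-1}$ to the coordinate sequences of \eqref{eq:Ytilde} gives a standard matrix independent of $\cF$. Consequently, by \eqref{eq:Aeps},
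\begin{align}
h(\mathbf Y|\cF)&=rL\log(\pi e)+r\,\E\log\det A_\eps(\xi)\nonumber\\
&\ge rL\log(\pi e)+r\,\E\log\det A(\xi)-O(L^3\eps).\label{eq:cond}
\end{align}

\emph{The auxiliary density.} Fix $0<\lambda\le n/s$. Let $G=USV^\dagger$ be a singular value decomposition with $S$ of size $n\times n$, and let $U_\perp$ complete $U$ to a unitary matrix. Put
\begin{equation}
u_k\triangleq\beta\sqrt\eps\,S^{-1}U^\dagger Y_k\in\CC^n,\qquad v_k\triangleq U_\perp^\dagger Y_k\in\CC^{r-n}.
\end{equation}
Let $Q_1$ be the density of $\mathbf Y$ under which $u$ has density $q_\lambda$ and, given $u$, the $r-n$ coordinate sequences $v^{(i)}$ of $v$ are independent centered Gaussian vectors of covariance $A(u)$. Let $Q_0$ be the product of $L$ densities on $\CC^r$ proportional to
\[
(1+\|y\|^2)^{-r}(1+\lambda\|y\|^2)^{-1}.
\]
The integral of this function is $O(1+\log^+(1/\lambda))$, and hence $O(\kappa(\lambda))$. We choose $Q=(Q_0+Q_1)/2$.

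Let $\cE$ be the event that
\[
\sigma_n(G)\ge\eps^{1/8},\qquad\max_{k\le L}\|H_k-G\|\le\eps^{3/8},\qquad\max_{k\le L}\|Z_k\|\le\eps^{-1/8}.
\]
This event does not depend on the code. The smallest singular value satisfies $\Pr(\sigma_n(G)<x)=O(x^2)$, and the entries of $H_k-G$ are centered Gaussians of variance $O(\eps^{5/6})$. Thus $\Pr(\cE^c)=O(\eps^{1/4})$. We use $Q\ge Q_1/2$ on $\cE$ and $Q\ge Q_0/2$ on $\cE^c$.

\emph{The event $\cE$.} Accounting for the Jacobian,
\begin{align}
-\log Q_1-r\log\det A(\xi)
={}&L\Big(n\log\frac{1}{\beta^2\eps}+\log\det S^2+r\log\pi\Big)+\log\Xi_L(\lambda)\nonumber\\
&+\lambda\sum_k\|u_k\|^2+r\log\frac{\det A(u)}{\det A(\xi)}+\sum_{i=1}^{r-n}v^{(i)\dagger}A(u)^{-1}v^{(i)}.\label{eq:Q1}
\end{align}
We multiply by $\one_\cE$ and bound the expectations of the five terms in turn.

Since $\log\det S^2$ has mean $w_{t,r}$ and a finite second moment, the Cauchy--Schwarz inequality shows that the first term contributes
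\begin{equation}\label{eq:t1}
L\Big(n\log\frac{1}{\beta^2\eps}+w_{t,r}+r\log\pi+O\big(\eps^{1/8}\log\tfrac1\eps\big)\Big).
\end{equation}
By Lemma~\ref{lem:kappa}, the second contributes at most
\begin{equation}\label{eq:t2}
L\Pr(\cE)\log\kappa(\lambda)+O(\log L).
\end{equation}

For the other terms put $\zeta_k=\beta V^\dagger\xi_k$. Then
\[
u_k-\zeta_k=\beta S^{-1}U^\dagger\big((H_k-G)\xi_k+\sqrt\eps Z_k\big),
\]
so on $\cE$
\begin{equation}\label{eq:close}
\|u_k-\zeta_k\|\le\eta(1+\|\xi_k\|^2)^{1/2},\qquad\eta\triangleq2\beta\eps^{1/4}.
\end{equation}
Let $\delta\triangleq2L\eta=O(\eps^{1/12})$. In both of our cases,
\begin{equation}\label{eq:key}
\E\|\zeta_k\|^2\le\E\|\xi_k\|^2\qquad\text{and}\qquad\E\tr\big(A(\xi)^{-1}A(\zeta)\big)\le L .
\end{equation}
Indeed, if $\beta=1$, then $V^\dagger$ is a contraction, so $A(\zeta)\preceq A(\xi)$ by \eqref{eq:form}. In the case without feedback, $\xi$ is independent of $G$ and $\E[\beta^2VV^\dagger]=I$. Then $\E[\zeta_k^\dagger\zeta_j|\xi]=\xi_k^\dagger\xi_j$, and \eqref{eq:key} holds with equality.

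By \eqref{eq:close}, on $\cE$ we have $\|u_k\|^2\le(1+\eta)(\|\zeta_k\|^2+\eta+\eta\|\xi_k\|^2)$. Since $\lambda\le n/s_0$, the third term contributes at most
\begin{equation}\label{eq:t3}
L\big(\lambda\bar s+O(\eta)(1+\lambda\bar s)\big).
\end{equation}

By Lemma~\ref{lem:stab}, on $\cE$ we have $A(u)\preceq(1+\delta)(A(\zeta)+\delta A(\xi))$. We combine this with \eqref{eq:key} and with
\[
\log\frac{\det A(u)}{\det A(\xi)}\le\tr\big(A(\xi)^{-1}A(u)\big)-L .
\]
The fourth term then contributes at most
\begin{equation}\label{eq:t4}
rL\big((1+\delta)^2-\Pr(\cE)\big)=L\cdot O(\eps^{1/12}).
\end{equation}

The fifth term is present only if $r>t$. In that case $\beta=1$ and $V$ is unitary, so $A(\zeta)=A(\xi)$. Lemma~\ref{lem:stab} and \eqref{eq:Aeps} give, on $\cE$,
\[
A(u)^{-1}\preceq\big(1+O(\eps^{1/12})\big)A_\eps(\xi)^{-1}.
\]
Since $U_\perp^\dagger G=0$, we have $U_\perp^\dagger H_0=-\sqrt\eps\,U_\perp^\dagger\Omega$, and hence
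\[
v_k=U_\perp^\dagger\tilde Y_k-a^kU_\perp^\dagger\Omega\,\xi_k .
\]
Apply $\Gamma^{-1}$ to the coordinate sequences of the two summands. The first becomes a standard $(r-n)\times L$ matrix, because $U_\perp$ is $\cF$-measurable. The second has norm at most $\|\Omega\|$, by \eqref{eq:first}. By Minkowski's inequality, the fifth term contributes at most
\begin{equation}\label{eq:t5}
\big(1+O(\eps^{1/12})\big)\big(\sqrt{(r-n)L}+\sqrt{rt}\big)^2=L\big(r-n+O(\eps^{1/12})\big).
\end{equation}

\emph{The event $\cE^c$.} Let $\theta_k=1+\|H_k\|^2/\eps+\|Z_k\|^2$. Then $1+\|Y_k\|^2\le\theta_k(1+\|\xi_k\|^2)$. Using $\log(1+x^2)\le x$ for $x\ge0$, we also get
\[
\log(1+\lambda\|Y_k\|^2)\le\log\theta_k+\log(1+\lambda)+\sqrt\lambda\,\|\xi_k\|.
\]
Since $\det D(\xi)\le4^L\det A(\xi)$, it follows that
\[
-\log Q_0-r\log\det A(\xi)\le L\log\kappa(\lambda)+O(L)+\sum_k\big((r+1)\log\theta_k+\sqrt\lambda\,\|\xi_k\|\big).
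\]
By the Cauchy--Schwarz inequality, the expectation of this over $\cE^c$ is at most
\begin{equation}\label{eq:t6}
L\Big(\Pr(\cE^c)\log\kappa(\lambda)+O\big(\eps^{1/8}\log\tfrac1\eps\big)(1+\lambda\bar s)\Big).
\end{equation}

\emph{Conclusion.} Add \eqref{eq:t1}, \eqref{eq:t2}, and \eqref{eq:t3}--\eqref{eq:t6}, and use \eqref{eq:cond}. The expression \eqref{eq:block}, divided by $L$, is at most
\[
n\log\frac1{\beta^2\eps}+w_{t,r}-n+\log\kappa(\lambda)+\lambda\bar s+O(\eps^{1/12})(1+\lambda\bar s).
\]
Average over the blocks, recall that $\lambda s\le n$, and apply Fano's inequality. Taking the infimum over $\lambda\le n/s$ gives \eqref{eq:goal}. Since $C\le\CFB$, this proves all three upper bounds.

\subsection{Lower Bounds}

We describe a scheme that achieves $C^*-O(\eps^{1/12})$ and needs feedback only when $t>r$. This gives the lower bounds in i) and ii). The one in iii) follows from ii) by using only $r$ transmit antennas.

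The scheme works in frames of $t$ probing symbols followed by $L$ data symbols. Since $C^*$ is unbounded in $\rho$ while $L$ does not depend on $\rho$, the probing symbols must carry information as well.

\emph{Probing.} At time $i-t$, for $i=1,\ldots,t$, antenna $i$ sends $\alpha_i/\sqrt\eps$ and the other antennas are silent. The $\alpha_i>0$ are IID, with $\log\alpha_i^2$ uniform on $[\log s_0-1,\log s]$. This interval has length $\ell=1+\log(s/s_0)$.

The variable $\log(\eps|Y_{i-t,1}|^2)$ estimates $\log\alpha_i^2$ with mean squared error $O(1)$. The Gaussian bound on the entropy of the error gives $I(\alpha_i;Y_{i-t})\ge\log\ell-O(1)$. Taking $\lambda=1/s$ in \eqref{eq:Phi} shows that $\Phi(s)\le\log\ell+O(1)$. By independence of the $\alpha_i$,
\begin{equation}\label{eq:probe}
I(\alpha;Y_{1-t},\ldots,Y_0)\ge t\,\Phi(s)-O(1).
\end{equation}

Let $\hat G$ be the matrix with columns $\sqrt\eps\,Y_{i-t}/\alpha_i$. Given $\alpha$, it is a standard matrix whose $i$th column has been multiplied by $(1+\eps/\alpha_i^2)^{1/2}\ge1$. Hence
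\begin{equation}\label{eq:Ghat}
\sum_{i=1}^n\E\log\sigma_i^2(\hat G)\ge w_{t,r}.
\end{equation}
Put $c_0=t+e/s_0$. Given $(\alpha,\hat G)$, the entries of $H_0$ are independent Gaussians of variance at most $c_0\eps$. Their mean is $\hat G\Lambda$, where $\Lambda$ is diagonal with entries
\[
\frac{a^{t-i}}{1+\eps/\alpha_i^2}\in[1-c_0\eps,1].
\]
Let the columns of $U$ be the $n$ left singular vectors of $\hat G$. If $t\le r$, let $V=I$. If $t>r$, let the columns of $V$ be the $n$ right singular vectors, which the transmitter computes from the feedback. In either case,
\begin{equation}\label{eq:det}
|\det(U^\dagger\hat G\Lambda V)|\ge(1-c_0\eps)^n\prod_{i=1}^n\sigma_i(\hat G).
\end{equation}

\emph{Data.} At times $k=1,\ldots,L$ we send $X_k=V\xi_k/\sqrt\eps$. Here $\xi$ has density $q_\lambda$ and is independent of $\alpha$ and of the channel. We choose $\lambda$ to minimize the smooth function $\log\Xi_L(\lambda)+\lambda Ls$. A minimizer exists because, by Lemma~\ref{lem:kappa}, this function tends to infinity at both ends of $(0,\infty)$. Setting the derivative to zero gives $\sum_k\E\|\xi_k\|^2=Ls$. By \eqref{eq:gibbs} and \eqref{eq:sandwich},
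\begin{align}
h(\xi)-n\,\E\log\det A(\xi)&=nL\log\pi+\log\Xi_L(\lambda)+\lambda Ls\nonumber\\
&\ge L\big(n\log(\pi e)+\Phi(s)\big).\label{eq:hxi}
\end{align}

Let $\mathbf Y'=(U^\dagger Y_k)_{k=1}^L$. Conditioning further on the fading and the noise,
\[
h(\mathbf Y'|\alpha,\hat G)\ge h(\xi)+nL\log\frac1\eps+\sum_{k=1}^L\E\log|\det(U^\dagger H_kV)|^2.
\]
Given $(\alpha,\hat G)$, the matrix $H_k$ is $a^k\hat G\Lambda$ plus a circularly-symmetric error. The logarithm of the modulus of a polynomial is subharmonic on complex lines, so deleting this error cannot increase the last expectation. With \eqref{eq:Ghat} and \eqref{eq:det} we obtain
\begin{equation}\label{eq:hY}
h(\mathbf Y'|\alpha,\hat G)\ge h(\xi)+L\Big(n\log\frac1\eps+w_{t,r}\Big)-O(L^2\eps).
\end{equation}

Given $(\alpha,\hat G,\xi)$, each of the $n$ coordinate sequences of $\mathbf Y'$ is Gaussian. By \eqref{eq:Ytilde}, its covariance is $A_\eps(\xi)$ plus a term due to the uncertainty in $H_0$. That term has rank at most $n$ and, by \eqref{eq:first}, is at most $c_0A_\eps(\xi)$. It thus multiplies the determinant by at most $(1+c_0)^n$. By \eqref{eq:Aeps},
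\begin{equation}\label{eq:hYX}
h(\mathbf Y'|\alpha,\hat G,\xi)\le nL\log(\pi e)+n\,\E\log\det A(\xi)+O(L^3\eps+1).
\end{equation}

Let $\mathsf X=(\alpha,\xi)$, and let $\mathsf Y$ collect all outputs of the frame. The pair $(\hat G,\mathbf Y')$ is a function of $(\alpha,\mathsf Y)$, and $\xi$ is independent of $(\alpha,\hat G)$. Hence \eqref{eq:probe} and \eqref{eq:hxi}--\eqref{eq:hYX} give
\begin{align}
I(\mathsf X;\mathsf Y)&\ge I(\alpha;Y_{1-t},\ldots,Y_0)+I(\xi;\mathbf Y'|\alpha,\hat G)\nonumber\\
&\ge(L+t)\,C^*-O\Big(\log\frac1\eps+L^3\eps\Big).
\end{align}

\emph{Coding.} It remains to show that every rate below $I(\mathsf X;\mathsf Y)/(L+t)$ is achievable. Draw the codewords independently, each consisting of $J$ IID copies of $\mathsf X$. The output of a frame is a fixed function of its symbol and of the fading and noise in that frame. The fading is mixing, so the pairs $(\mathsf X_j,\mathsf Y_j)$ for the transmitted codeword form a stationary ergodic sequence.

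Let $\imath$ be the information density of one pair, and fix $I'<I(\mathsf X;\mathsf Y)$. By the ergodic theorem, $\sum_j\imath(\mathsf X_j;\mathsf Y_j)$ exceeds $JI'$ with probability tending to one. For any other codeword the exponential of this sum has mean at most one, so the sum exceeds $JI'$ with probability at most $e^{-JI'}$. Threshold decoding and the union bound give the claimed rate.

The energy of a codeword does not depend on $V$, and its mean per channel use is strictly below $\rho$. The codewords that violate \eqref{eq:power} therefore form a vanishing fraction and can be replaced by silence.

\subsection{Small Values of $\rho\eps$}

By passing to subsequences, we may now assume that $\rho\to\infty$ and $s=\rho\eps\to0$. Write
\[
C^*=n\log\frac\rho n+w_{t,r}-\Delta(s),
\]
where
\begin{equation}\label{eq:Delta}
\Delta(s)\triangleq n\log\frac sn-\Phi(s)=\sup_{\lambda>0}\Big\{n\log\frac{\lambda s}{n}+n-\lambda s-\log\big(\lambda^n\kappa(\lambda)\big)\Big\}.
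\end{equation}
The function $\Phi$ is concave and finite, so $\Delta$ is continuous. Taking $\lambda=n/s$ shows that $\Delta\ge0$.

Fix $\lambda_1>0$. By Lemma~\ref{lem:kappa}, the expression in braces is at most $-\log(\lambda_1^n\kappa(\lambda_1))$ for $\lambda\ge\lambda_1$. For $\lambda<\lambda_1$ it is at most $n\log(s/n)+n-\log\kappa(\lambda_1)$, which tends to $-\infty$. Letting first $s\to0$ and then $\lambda_1\to\infty$ shows that $\Delta(s)\to0$.

For the upper bounds, reveal the fading to the receiver. Without feedback, Telatar's formula \cite{T99} gives
\[
C\le\E\log\det\Big(I+\frac\rho tH_0H_0^\dagger\Big)=n\log\frac\rho t+w_{t,r}+o(1).
\]
With feedback, reveal the fading to the transmitter too. The water-filling bound with Lagrange multiplier $n/\rho$ gives
\begin{align*}
\CFB&\le n+\sum_{i=1}^n\E\max_{p\ge0}\Big\{\log(1+\sigma_i^2p)-\frac{np}{\rho}\Big\}\\
&=n\log\frac\rho n+w_{t,r}+o(1),
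\end{align*}
by dominated convergence. These are the required upper bounds.

For the lower bounds, fix $s_1>0$ and interleave $p=\lceil s_1/s\rceil$ codes. Each code sees Gauss--Markov fading with innovation variance $\eps'=1-(1-\eps)^p$, where $\eps'\to0$ and $\rho\eps'\to s_1$. The scheme of the previous subsection therefore achieves
\[
n\log\frac\rho n+w_{t,r}-\Delta(s_1)-o(1).
\]
Letting $s_1\to0$ completes the proof of Theorem~\ref{thm:main}.

\section{Beyond Theorem~\ref{thm:main}: The Fading Number}\label{sec:beyond}

The error in Theorem~\ref{thm:main} is uniform over $\rho\ge1/\eps$, so we may let $\rho\to\infty$ with $\eps$ fixed. Corollary~\ref{cor:fn} thus follows once we show that $\mu_n$ exists, that it lies in $(0,1]$, and that
\begin{equation}\label{eq:larges}
\Phi(s)=\log\log s-n+\log\frac{\mu_n}{(n-1)!}+o(1),\qquad s\to\infty.
\end{equation}

Let $\xi_1,\ldots,\xi_L$ be IID with density proportional to $e^{-\lambda\|x\|^2}(1+\|x\|^2)^{-n}$ on $\CC^n$. Then
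\[
\frac{\Xi_L(\lambda)}{\Xi_1(\lambda)^L}=\E\Big[\Big(\frac{\det D(\xi)}{\det A(\xi)}\Big)^n\Big].
\]
The directions of the $\xi_k$ are uniform and independent of their norms. As $\lambda\downarrow0$, the norms tend to infinity in probability, because $\Xi_1(\lambda)\to\infty$. By Lemma~\ref{lem:stab} the integrand is at most $4^{nL}$, so the expectation converges to $z_L$. Lemma~\ref{lem:kappa} now gives, for every $L$,
\[
\varlimsup_{\lambda\downarrow0}\frac{\kappa(\lambda)}{\Xi_1(\lambda)}\le z_L^{1/L}\le\big(K(1+L)^{n^2}\big)^{1/L}\varliminf_{\lambda\downarrow0}\frac{\kappa(\lambda)}{\Xi_1(\lambda)}.
\]
Since $\kappa/\Xi_1$ lies in $[1/K,1]$, both $z_L^{1/L}$ and $\kappa/\Xi_1$ converge to the same number $\mu_n$ in this interval. By \eqref{eq:Xi1},
\[
\kappa(\lambda)\sim\frac{\mu_n}{(n-1)!}\log\frac1\lambda,\qquad\lambda\downarrow0.
\]
The choice $\lambda=1/(s\log s)$ in \eqref{eq:Phi} gives the upper bound in \eqref{eq:larges}. The lower bound holds because the infimum is over $\lambda\le n/s$, where $\kappa(\lambda)\ge\kappa(n/s)$. This proves the corollary.

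\begin{example}
Let $n=1$. The matrix $(\min\{j,k\})$ has determinant one, so $z_L=1$ and $\mu_1=1$. For $r=1$ we get
\[
\chiFB(\eps)=\log\frac1\eps+\psi(t)-1+O(\eps^{1/12}).
\]
Without feedback it is known that $\chi(\eps)=\log(1/\eps)+\psi(1)-1$ for every $t$ \cite{LM03,KL05,M06}. The gain from feedback therefore tends to
\[
1+\frac12+\cdots+\frac1{t-1}.
\]
\end{example}

\begin{example}
Let $n=2$. We show that $\mu_2$ is the largest eigenvalue of the infinite matrix
\[
\Theta_{jl}=\frac{(j+l-1)!}{2^{j+l}\,j!\,l!},\qquad j,l\ge1.
\]
The quantity averaged in $z_L$ is $\pi^{2L}$ times the density at zero of $(B_k\omega_k)_{k\le L}$, where $B_k$ is the walk of Lemma~\ref{lem:kappa} started at $0$. The condition $B_k\omega_k=0$ means that $B_k=b_k\nu_k^\dagger$, with $b_k\in\CC^2$ and $\nu_k$ a unit vector orthogonal to $\omega_k$.

Put $x_k=\|b_k\|^2$ and $p_j(x)=e^{-x}x^j/j!$. The squared modulus of the inner product of two independent uniform unit vectors in $\CC^2$ is uniform on $[0,1]$. Averaging over the directions of $b_k$ and $\nu_k$ therefore gives
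\[
z_L=\int e^{-x_1}\prod_{k=2}^L\bigg(\sum_{j\ge1}\frac{p_j(x_{k-1})\,p_j(x_k)}{x_{k-1}x_k}\bigg)\prod_{k=1}^Lx_k\,dx_k=\sum_{l\ge1}(\Theta^{L-1})_{1l},
\]
where we used $\Theta_{jl}=\int_0^\infty p_j(x)p_l(x)\,dx/x$.

The matrix $\Theta$ is positive semidefinite, has trace $\log2$, and has positive entries. It is thus compact on $\ell^2$ with a positive top eigenvector. Its $j$th row sum is at most $1/j$, so its vector of row sums is in $\ell^2$. It follows that $z_L^{1/L}$ tends to the largest eigenvalue, which numerically is about $0.36$.

For the $2\times2$ channel, with $\gamma$ denoting Euler's constant, the fading number with or without feedback is therefore
\[
2\log\frac1\eps-1-2\gamma+\log\mu_2+O(\eps^{1/12}).
\]
The constant term is about $-3.2$ nats.
\end{example}

One case is not fully resolved. For $t>r$ without feedback, Theorem~\ref{thm:main} separates the capacity from the feedback capacity, but locates it only to within the constant $w_{t,r}-w_{r,r}-r\log(t/r)$. We do not know its exact constant term there.

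\end{document}
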